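\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmin}{r_{\min}}

\begin{document}

\begin{center}
{\LARGE\bfseries Weighted Matroid Intersection:\\[1mm] The Minimum Rank Oracle Suffices\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5em}

\begin{abstract}
We consider the weighted matroid intersection problem when the two matroids can be accessed only through the minimum of their rank functions. This minimum determines the polytope of common independent sets, but whether it suffices for efficient optimization was left open in \cite{BKYY23,BBK24}. We show that it does. Starting from the exchange graphs of one fixed common independent set, we describe the weights for which this set is optimal by polynomially many linear constraints. The constraints can be read off from the answers of the oracle, although the graphs themselves cannot. The result is a strongly polynomial algorithm that finds a maximum weight common independent set of every cardinality, for arbitrary matroids and rational weights. It makes $O(n^2\rho^3)$ oracle calls, where $n$ is the number of elements and $\rho$ is the maximum size of a common independent set.
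\end{abstract}
\begin{quote}
\small
\noindent\textbf{Keywords.}
Matroid intersection; minimum rank oracle; exchange graph; linear programming.
\end{quote}
\vspace{0.5em}

\section{Introduction}

The weighted matroid intersection problem asks for a set of maximum weight that is independent in each of two given matroids. It is one of the basic tractable problems of combinatorial optimization. In this paper, we solve it in a model where neither matroid is available on its own. The algorithm may only ask for the value
\[
\rmin(S)=\min\{r_1(S),r_2(S)\}
\]
of a set $S$, where $r_1$ and $r_2$ are the two rank functions. It is not told which matroid attains the minimum.

For example, the matchings of a bipartite graph are the common independent sets of two partition matroids. For an edge set $S$, the oracle counts the vertices covered by $S$ on each side and reports only the smaller count. Branchings and rainbow forests are likewise the common independent sets of a graphic matroid and a partition matroid.

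The model comes from Edmonds' description of the common independent set polytope \cite{Edm70}. Apart from nonnegativity, the inequalities of this polytope are $x(S)\leq\rmin(S)$. Thus the linear program for weighted matroid intersection depends on the matroids only through $\rmin$. The classical algorithms \cite{Law75,IT76,Edm79,Fra81} use more information, since they build an exchange graph for each matroid separately. The usual separation algorithm for the polytope also treats $r_1$ and $r_2$ one at a time. It is natural to ask whether this additional information is needed.

For the unweighted problem, B\'ar\'asz \cite{Bar06} showed that it is not. B\'erczi, Kir\'aly, Yamaguchi and Yokoi \cite{BKYY23} then compared several restricted oracles. They solved the weighted problem with the oracle for $r_1+r_2$, and with a common independence oracle combined with the oracle for $\max\{r_1,r_2\}$. The minimum rank oracle was studied further by B\'ar\'asz, B\'erczi, Kir\'aly, Oki, Yamaguchi and Yokoi \cite{BBK24}. They solved the weighted problem when no circuit of one matroid is contained in a circuit of the other. They also gave a fixed parameter algorithm in terms of the largest circuit size of one matroid, and an algorithm for a lexicographically maximal solution. On the negative side, they proved that their approach leads to an NP hard problem in general, and that the analogous problem for polymatroids is intractable even without weights. The weighted problem for two arbitrary matroids is stated there as open.

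We make two contributions. First, for any common independent set $I$, we construct from polynomially many oracle calls a compact linear description of the weights for which $I$ is optimal (Theorems~\ref{thm:opt} and~\ref{thm:cone}). Second, we use it to solve the weighted problem in strongly polynomial time (Theorem~\ref{thm:main}).

The closest related works are \cite{BBK24} and the study of matroid packing games by Liu, Xiao, Chen and Fang \cite{LXCF26}. From \cite{BBK24} we take the queries, which remove at most two elements of $I$ and add at most two others. That paper looks for a single exchange graph consistent with the answers, and this is the step shown to be NP hard. Exchange graphs are used in a way similar to ours in \cite{LXCF26}. There, the graph of one fixed optimal packing replaces the exponentially many constraints of the core and the least core by order constraints along arcs, and the nucleolus is built from the layers of this order. We likewise fix one solution, write its optimality conditions as local order constraints, and decompose vectors into layers. The new difficulty is that the arcs are hidden.

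Our description never selects a consistent graph. Optimality of $I$ is certified by the sets whose rank inequality is tight at $I$, and we divide these sets into two kinds. A set that is tight in both matroids respects the arcs of both graphs. The oracle may fail to identify two such arcs, but it still identifies the sum of their two order constraints. We show that these sums are strong enough: every layer of a nonnegative vector satisfying them is a tight set.

A set that is tight in exactly one matroid violates an arc of the other matroid. Once this arc is fixed, the oracle tells us which order constraints the set has to obey. We try every candidate for the arc and discard each candidate that would admit a set that is not tight. Taking the sum of the resulting cones is a standard device of disjunctive programming \cite{Bal79}.

The remaining sections are arranged as follows. Section~2 gives the definitions and the known results that we use. Section~3 characterizes optimality by tight sets, and tight sets by local queries. Section~4 constructs the compact description. Section~5 presents the algorithm and its consequences.

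\section{Preliminaries and Definitions}

\subsection{Matroid intersection}

Let $\M_1=(N,\I_1)$ and $\M_2=(N,\I_2)$ be matroids with rank functions $r_1$ and $r_2$, and let $n=|N|$. We refer to \cite{Schr03} for matroid terminology. Write $\I=\I_1\cap\I_2$ for the family of \emph{common independent sets}, and let $\rho=\max\{|J|:J\in\I\}$. We assume that $\rho\geq1$, since otherwise the empty set is the only solution. We abbreviate $J\cup\{v\}$ to $J+v$ and $J\setminus\{u\}$ to $J-u$. For $S\subseteq N$ and $x\in\R^N$, the incidence vector of $S$ is $\chi^S$, and $x(S)=\sum_{e\in S}x(e)$.

\begin{theorem}[Edmonds \cite{Edm70}; see {\cite[Section~41.4]{Schr03}}]\label{thm:edmonds}
The convex hull of $\{\chi^J:J\in\I\}$ is
\[
P=\{x\in\R^N_{\geq0}:x(S)\leq\rmin(S),\ \forall S\subseteq N\}.
\]
\end{theorem}

For a weight vector $w\in\R^N$ and $k=0,\ldots,\rho$, let
\[
W_k=\max\{w(J):J\in\I,\ |J|=k\}.
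\]
It is well known that this sequence is concave. We include the short proof.

\begin{lemma}\label{lem:concave}
For $1\leq k<\rho$, we have $W_{k+1}-W_k\leq W_k-W_{k-1}$.
\end{lemma}

\begin{proof}
Let $J$ and $J'$ attain $W_{k-1}$ and $W_{k+1}$, and put $x=(\chi^J+\chi^{J'})/2$. Then $x\in P$ and $x(N)=k$. Apply Theorem~\ref{thm:edmonds} to $\M_2$ and the truncation of $\M_1$ with rank function $\min\{r_1(S),k\}$. It shows that $x$ is a convex combination of incidence vectors of members of $\I$ of size at most $k$. Since $x(N)=k$, those with positive coefficient have size exactly $k$. Hence $(W_{k-1}+W_{k+1})/2=w\cdot x\leq W_k$.
\end{proof}

\subsection{The minimum rank oracle}

\begin{definition}
The minimum rank oracle of $\M_1$ and $\M_2$ takes a set $S\subseteq N$ and returns the number $\rmin(S)$.
\end{definition}

Our algorithm receives $N$, this oracle and a vector $w\in\mathbb Q^N$. It is \emph{strongly polynomial} if the number of oracle calls and arithmetic operations is bounded by a polynomial in $n$, and all numbers that occur have size polynomial in the size of the input.

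We use two algorithmic results. The first is that a rational linear program can be solved in time polynomial in its encoding length \cite{Kha79}. This includes computing the optimal value exactly and detecting unboundedness. The second allows us to shorten the weights.

\begin{theorem}[Frank and Tardos \cite{FT87}]\label{thm:FT}
Given $w\in\mathbb Q^N$, one can compute in strongly polynomial time a vector $\bar w\in\mathbb Z^N$ with $\|\bar w\|_\infty\leq2^{4n^3}(n+1)^{n(n+2)}$ such that $w\cdot b$ and $\bar w\cdot b$ have the same sign for every $b\in\mathbb Z^N$ with $\|b\|_1\leq n$.
\end{theorem}

\subsection{Exchange graphs of a common independent set}

Fix $I\in\I$. Let $o$ be a new element outside $N$, so that $I-o=I$. Every vector $z\in\R^N$ is extended by $z(o)=0$.

\begin{definition}
For $i=1,2$, the exchange graph $G_i=(N+o,E_i)$ of $I$ is the directed graph with arc set
\[
E_i=\{(u,v):u\in I+o,\ v\in N\setminus I,\ I-u+v\in\I_i\}.
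\]
A pair $(u,v)\in(I+o)\times(N\setminus I)$ enters a set $S\subseteq N$ if $v\in S$ and $u\notin S$.
\end{definition}

The arc $(o,v)$ is present exactly when $I+v\in\I_i$. In that case $(u,v)\in E_i$ for every $u\in I$ as well.

\begin{lemma}\label{lem:rank}
Let $\emptyset\neq U\subseteq I+o$ and $V\subseteq N\setminus I$. Then $r_i((I\setminus U)\cup V)>|I\setminus U|$ if and only if $G_i$ has an arc from $U$ to $V$.
\end{lemma}

\begin{proof}
Since $I\setminus U$ is independent, the inequality holds if and only if $(I\setminus U)+v\in\I_i$ for some $v\in V$. If $(u,v)\in E_i$ with $u\in U$ and $v\in V$, then $(I\setminus U)+v$ is a subset of the independent set $I-u+v$.

Conversely, let $(I\setminus U)+v\in\I_i$ with $v\in V$. If $I+v\in\I_i$, then $(u,v)\in E_i$ for any $u\in U$. Otherwise, $I+v$ contains a unique circuit of $\M_i$. This circuit is not contained in $(I\setminus U)+v$, so it has an element $u\in U$. Then $I-u+v\in\I_i$.
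\end{proof}

\begin{remark}\label{rem:hidden}
The oracle does not determine $E_1\cup E_2$. Let $N=\{u,u',v,v'\}$, and let $I=\{u,u'\}$ be a base of both matroids. In $\M_1$, let $v$ be parallel to $u$ and let $v'$ be a loop. In $\M_2$, let $v'$ be parallel to $u'$ and let $v$ be a loop. Then $E_1=\{(u,v)\}$ and $E_2=\{(u',v')\}$. We have $\rmin(\{v,v'\})=1$, and $\rmin(S)=|S\cap I|$ for every other set $S$. Interchanging $v$ and $v'$ leaves $\rmin$ unchanged, but turns the two arcs into $(u,v')$ and $(u',v)$.
\end{remark}

\section{Characterization of the weights for which $I$ is optimal}

Throughout this section and the next, $I$ is a fixed common independent set, and $G_1$ and $G_2$ are its exchange graphs. The graphs appear only in the analysis.

\subsection{The tight sets}

For $i=1,2$, let $\T_i=\{S\subseteq N:r_i(S)=|S\cap I|\}$. The members of $\T=\T_1\cup\T_2$ are called \emph{tight}. Since $r_i(S)\geq|S\cap I|$ for every $S$, we have
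\[
\T=\{S\subseteq N:\rmin(S)=|S\cap I|\}.
\]

\begin{lemma}\label{lem:tight}
A set $S\subseteq N$ belongs to $\T_i$ if and only if no arc of $G_i$ enters $S$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rank} with $U=(I\setminus S)+o$ and $V=S\setminus I$. For this choice, $I\setminus U=S\cap I$ and $(I\setminus U)\cup V=S$.
\end{proof}

Let $K(I)$ be the cone of all nonnegative linear combinations of the vectors $\chi^S$ with $S\in\T$. Linear programming duality gives the following optimality criterion.

\begin{theorem}\label{thm:opt}
Let $c\in\R^N$. Then $c(I)\geq c(J)$ for every $J\in\I$ if and only if there is a vector $z\in K(I)$ such that
\begin{enumerate}
\item[(a)] $z(e)=c(e)$ for $e\in I$;
\item[(b)] $z(e)\geq c(e)$ for $e\in N\setminus I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $z=\sum_{S\in\T}y_S\chi^S$ with $y\geq0$ satisfies (a) and (b). For $J\in\I$,
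\[
c(J)\leq z(J)=\sum_{S\in\T}y_S|S\cap J|\leq\sum_{S\in\T}y_S\,\rmin(S)=\sum_{S\in\T}y_S|S\cap I|=z(I)=c(I).
\]

Conversely, suppose that $I$ maximizes $c$ over $\I$. By Theorem~\ref{thm:edmonds}, $\chi^I$ maximizes $c$ over $P$. Let $y=(y_S)_{S\subseteq N}\geq0$ be an optimal dual solution, and put $z=\sum_Sy_S\chi^S$. Dual feasibility gives $z\geq c$. By complementary slackness, $z(e)=c(e)$ for $e\in I$, and $y_S>0$ only if $S$ is tight. Hence $z\in K(I)$.
\end{proof}

To show that a vector lies in $K(I)$, we decompose it into layers. Let $z\in\R^N_{\geq0}$ have the distinct positive values $\theta_1>\cdots>\theta_t$, and put $\theta_{t+1}=0$. The \emph{layers} of $z$ are the sets $S_j=\{e\in N:z(e)\geq\theta_j\}$ for $j=1,\ldots,t$. Then
\begin{equation}\label{eq:layers}
z=\sum_{j=1}^t(\theta_j-\theta_{j+1})\chi^{S_j}.
\end{equation}
In particular, $z\in K(I)$ whenever all layers of $z$ are tight.

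\begin{remark}
By Lemma~\ref{lem:tight} and \eqref{eq:layers}, the cone generated by $\T_i$ is
\[
\{z\in\R^N_{\geq0}:z(v)\leq z(u),\ \forall(u,v)\in E_i\}.
\]
This is the counterpart, for maximization, of the order constraints in \cite[Theorems~2 and~6]{LXCF26}. Thus $K(I)$ is the sum of two order cones, and Theorem~\ref{thm:opt} is a form of Frank's weight splitting theorem \cite{Fra81}. The oracle does not determine the two summands. We shall describe their sum in another way.
\end{remark}

\subsection{The conflicts}

We now record what the oracle reveals near $I$. Pairs of the following kind, with at most two elements on each side, are also the basis of the approach in \cite{BBK24}.

\begin{definition}
Let $\emptyset\neq U\subseteq I+o$ and $\emptyset\neq V\subseteq N\setminus I$.
\begin{enumerate}
\item[(1)] The pair $(U,V)$ is a conflict if $\rmin((I\setminus U)\cup V)>|I\setminus U|$.
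\item[(2)] A conflict $(U,V)$ is minimal if there is no other conflict $(U',V')$ with $U'\subseteq U$ and $V'\subseteq V$. It is small if $|U|\leq2$ and $|V|\leq2$.
\item[(3)] A conflict $(U,V)$ crosses a set $S\subseteq N$ if $V\subseteq S$ and $U\cap S=\emptyset$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:rank}, $(U,V)$ is a conflict if and only if each of $G_1$ and $G_2$ has an arc from $U$ to $V$.

\begin{lemma}\label{lem:conflict}
The following statements hold.
\begin{enumerate}
\item[(a)] For every minimal conflict $(U,V)$, there are arcs $(u_1,v_1)\in E_1$ and $(u_2,v_2)\in E_2$ with $U=\{u_1,u_2\}$ and $V=\{v_1,v_2\}$. Here $u_1=u_2$ and $v_1=v_2$ are allowed.
\item[(b)] No conflict crosses a tight set. Every set that is not tight is crossed by a minimal conflict.
\item[(c)] All small conflicts and all minimal conflicts can be listed in polynomial time with $O(n^2(|I|+1)^2)$ oracle calls.
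\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose an arc $(u_i,v_i)\in E_i$ from $U$ to $V$ for $i=1,2$. Then $(\{u_1,u_2\},\{v_1,v_2\})$ is a conflict, and it equals $(U,V)$ by minimality.

For (b), if a conflict crosses $S$, then each of $G_1$ and $G_2$ has an arc entering $S$. By Lemma~\ref{lem:tight}, $S$ is not tight. Conversely, if $S$ is not tight, then Lemma~\ref{lem:tight} gives arcs $(u_i,v_i)\in E_i$ entering $S$ for $i=1,2$. The conflict $(\{u_1,u_2\},\{v_1,v_2\})$ crosses $S$, and so does any minimal conflict contained in it.

For (c), one oracle call decides whether a given pair is a conflict, and there are $O(n^2(|I|+1)^2)$ pairs with $|U|,|V|\leq2$. Minimal conflicts are small by (a), so they can be selected from this list.
\end{proof}

\section{A compact description of $K(I)$}

In this section, we write $K(I)$ as a sum of polynomially many cones, each defined by the small conflicts alone. Each cone is contained in $K(I)$, and the incidence vector of each tight set lies in one of them.

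\subsection{The sets that are tight in both matroids}

A minimal conflict $(U,V)$ need not tell us how its two arcs pair the elements of $U$ with those of $V$, as Remark~\ref{rem:hidden} shows. However, the sum of the two order constraints is the same for both pairings. This suggests the cone
\[
Z_0=\left\{z\in\R^N_{\geq0}:\ \frac{z(V)}{|V|}\leq\frac{z(U)}{|U|}\ \text{ for every minimal conflict }(U,V)\right\}.
\]

\begin{lemma}\label{lem:Z0}
We have $\chi^S\in Z_0$ for every $S\in\T_1\cap\T_2$. Moreover, $Z_0\subseteq K(I)$.
\end{lemma}

\begin{proof}
Let $z=\chi^S$ with $S\in\T_1\cap\T_2$, and let $(U,V)$ be a minimal conflict. Take the arcs $(u_1,v_1)$ and $(u_2,v_2)$ from Lemma~\ref{lem:conflict}(a). Neither arc enters $S$, by Lemma~\ref{lem:tight}. Hence $z(v_i)\leq z(u_i)$ for $i=1,2$, and
\[
\frac{z(V)}{|V|}=\frac{z(v_1)+z(v_2)}{2}\leq\frac{z(u_1)+z(u_2)}{2}=\frac{z(U)}{|U|}.
\]
The two equalities also hold when $v_1=v_2$ or $u_1=u_2$. Thus $z\in Z_0$.

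Now let $z\in Z_0$ be arbitrary, and let $S=\{e\in N:z(e)\geq\theta\}$ be a layer of $z$, where $\theta>0$. Suppose that a minimal conflict $(U,V)$ crosses $S$. Then $z(v)\geq\theta$ for every $v\in V$, and $z(u)<\theta$ for every $u\in U$. The latter includes $u=o$, since $z(o)=0$. It follows that
\[
\frac{z(V)}{|V|}\geq\theta>\frac{z(U)}{|U|},
\]
contrary to $z\in Z_0$. By Lemma~\ref{lem:conflict}(b), every layer of $z$ is tight. Therefore $z\in K(I)$ by \eqref{eq:layers}.
\end{proof}

\subsection{The sets that are tight in exactly one matroid}

Such a set is entered by an arc of $G_1$ or $G_2$. Since the arcs are unknown, we treat every pair $a=(u,v)\in(I+o)\times(N\setminus I)$ as a candidate. Define
\begin{align*}
F_a&=\{(u',v')\in(I+o)\times(N\setminus I):(\{u,u'\},\{v,v'\})\text{ is a conflict}\},\\
\Lf_a&=\{S\subseteq N:a\text{ enters }S,\text{ and no member of }F_a\text{ enters }S\}.
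\end{align*}
The set $F_a$ is determined by the small conflicts. The pair $a$ is called \emph{admissible} if $\Lf_a\subseteq\T$. We denote the set of admissible pairs by $\mathcal A$.

\begin{lemma}\label{lem:cover}
If $S$ belongs to exactly one of $\T_1$ and $\T_2$, then $S\in\Lf_a$ for some $a\in\mathcal A$.
\end{lemma}

\begin{proof}
By symmetry, let $S\in\T_2\setminus\T_1$. By Lemma~\ref{lem:tight}, some arc $a=(u,v)\in E_1$ enters $S$. If a pair $(u',v')\in F_a$ also entered $S$, then the conflict $(\{u,u'\},\{v,v'\})$ would cross the tight set $S$. This is impossible by Lemma~\ref{lem:conflict}(b). Hence $S\in\Lf_a$.

It remains to show that $a$ is admissible. For every $(u',v')\in E_2$, both graphs have an arc from $\{u,u'\}$ to $\{v,v'\}$. Thus $E_2\subseteq F_a$. Consequently, no arc of $G_2$ enters a member of $\Lf_a$, and Lemma~\ref{lem:tight} gives $\Lf_a\subseteq\T_2\subseteq\T$.
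\end{proof}

An admissible pair need not be an arc of either graph. This does no harm, and admissibility itself can be tested.

\begin{lemma}\label{lem:test}
Given the list of small conflicts, the set $\mathcal A$ can be computed in polynomial time without further oracle calls.
\end{lemma}

\begin{proof}
Fix $a=(u,v)$. For $V\subseteq N\setminus I$, define
\[
S_a(V)=(V+v)\cup\{u':(u',v')\in F_a\text{ for some }v'\in V+v\}\subseteq N+o.
\]
We claim that $a$ is not admissible if and only if there is a minimal conflict $(U,V)$ with
\begin{equation}\label{eq:test}
S_a(V)\cap(U\cup\{u,o\})=\emptyset.
\end{equation}

Suppose that \eqref{eq:test} holds, and put $S=S_a(V)$. Then $S\subseteq N$, and $a$ enters $S$. Since $S\setminus I=V+v$, the definition of $S_a(V)$ shows that no member of $F_a$ enters $S$. Hence $S\in\Lf_a$. The conflict $(U,V)$ crosses $S$, so $S$ is not tight and $a$ is not admissible.

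Conversely, let $S\in\Lf_a\setminus\T$. By Lemma~\ref{lem:conflict}(b), some minimal conflict $(U,V)$ crosses $S$. We have $V+v\subseteq S$, and no member of $F_a$ enters $S$. Therefore $S_a(V)\subseteq S$. Since $S$ is disjoint from $U\cup\{u,o\}$, condition \eqref{eq:test} follows.

There are polynomially many pairs $a$ and minimal conflicts $(U,V)$, and \eqref{eq:test} can be checked directly for each choice.
\end{proof}

The family $\Lf_a$ is described by order constraints. For $a=(u,v)$, let
\[
Z_a=\left\{z\in\R^N_{\geq0}:\
\begin{array}{ll}
z(u)=0,&\\
z(e)\leq z(v),&\forall e\in N,\\
z(v')\leq z(u'),&\forall(u',v')\in F_a
\end{array}\right\}.
\]

\begin{lemma}\label{lem:Za}
We have $\chi^S\in Z_a$ for every $S\in\Lf_a$. Moreover, $Z_a\subseteq K(I)$ for every $a\in\mathcal A$.
\end{lemma}

\begin{proof}
If $S\in\Lf_a$, then $\chi^S(u)=0$ and $\chi^S(v)=1$, which gives the first two conditions. The third holds because no member of $F_a$ enters $S$.

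Now let $a\in\mathcal A$ and $z\in Z_a$, and let $S=\{e\in N:z(e)\geq\theta\}$ be a layer of $z$, where $\theta>0$. Since $S$ is nonempty and $z$ attains its maximum at $v$, we have $v\in S$. Since $z(u)=0$, we have $u\notin S$. If $(u',v')\in F_a$ and $v'\in S$, then $z(u')\geq z(v')\geq\theta$, so $u'\neq o$ and $u'\in S$. Hence $S\in\Lf_a\subseteq\T$. By \eqref{eq:layers}, $z\in K(I)$.
\end{proof}

Together, the two kinds of cones give the required description.

\begin{theorem}\label{thm:cone}
For every common independent set $I$,
\[
K(I)=Z_0+\sum_{a\in\mathcal A}Z_a.
\]
The set $\mathcal A$ and the linear systems defining these cones can be constructed in polynomial time with $O(n^2(|I|+1)^2)$ calls to the minimum rank oracle.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:Z0} and~\ref{lem:Za}, each summand is contained in the convex cone $K(I)$. So is their sum.

For the reverse inclusion, the sum is a convex cone containing each of its summands, so it suffices to place $\chi^S$ in one summand for every $S\in\T$. If $S\in\T_1\cap\T_2$, then $\chi^S\in Z_0$ by Lemma~\ref{lem:Z0}. Otherwise, Lemmas~\ref{lem:cover} and~\ref{lem:Za} give $\chi^S\in Z_a$ for some $a\in\mathcal A$.

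The last assertion follows from Lemmas~\ref{lem:conflict}(c) and~\ref{lem:test}.
\end{proof}

\section{The algorithm for weighted matroid intersection}

We now turn the optimality criterion into an algorithm. Starting from the empty set, it passes from an optimal set of size $k$ to an optimal set of size $k+1$ by solving one linear program.

\subsection{From one cardinality to the next}

For $I\in\I$ and $w\in\R^N$, consider the following program in the variables $\lambda$, $z$, $z_0$ and $z_a$ $(a\in\mathcal A)$:
\[
(\mathrm{LP})_I:\quad
\begin{array}{rl}
\mbox{min}&\lambda\\[1mm]
\mbox{s.t.}&\left\{
\begin{array}{ll}
z(e)=w(e)-\lambda,&\quad\forall e\in I,\\[1mm]
z(e)\geq w(e)-\lambda,&\quad\forall e\in N\setminus I,\\[1mm]
z=z_0+\sum_{a\in\mathcal A}z_a,&\\[1mm]
z_0\in Z_0,&\\[1mm]
z_a\in Z_a,&\quad\forall a\in\mathcal A.
\end{array}\right.
\end{array}
\]
It has $O(n^2(|I|+1))$ variables and $O(n^2(|I|+1)^2)$ constraints. After the inequalities of $Z_0$ are multiplied by two, all entries of its constraint matrix lie in $\{0,\pm1,\pm2\}$.

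\begin{lemma}\label{lem:step}
Let $I\in\I$ satisfy $|I|=k$ and $w(I)=W_k$. If $k<\rho$, then the optimal value of $(\mathrm{LP})_I$ is $W_{k+1}-W_k$. If $k=\rho$, then $(\mathrm{LP})_I$ is feasible and unbounded.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:opt} with $c(e)=w(e)-\lambda$, and use Theorem~\ref{thm:cone}. A number $\lambda$ extends to a feasible solution of $(\mathrm{LP})_I$ if and only if $I$ maximizes $w(J)-\lambda|J|$ over $J\in\I$. Since $w(I)=W_k$, this means that
\[
W_j-\lambda j\leq W_k-\lambda k,\qquad j=0,\ldots,\rho.
\]
By Lemma~\ref{lem:concave}, the sequence $W_j-\lambda j$ is concave, so only $j=k+1$ and $j=k-1$ need to be checked. The feasible values of $\lambda$ are therefore given by
\[
\lambda\geq W_{k+1}-W_k\quad(\text{if }k<\rho),\qquad\qquad
\lambda\leq W_k-W_{k-1}\quad(\text{if }k>0).
\]
This interval is nonempty by Lemma~\ref{lem:concave}. Its left end is $W_{k+1}-W_k$ when $k<\rho$, and it is unbounded below when $k=\rho$.
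\end{proof}

Lemma~\ref{lem:step} gives the weight of the next optimal set. The usual binary perturbation of the weights lets us recover the set from its weight.

\begin{theorem}\label{thm:main}
Let two matroids on $N$ be given by their minimum rank oracle, and let $w\in\mathbb Q^N$. Then one can compute in strongly polynomial time, with $O(n^2\rho^3)$ oracle calls, the number $\rho$ and a maximum weight common independent set of size $k$ for every $k=0,\ldots,\rho$.
\end{theorem}

\begin{proof}
Write $N=\{e_1,\ldots,e_n\}$. Compute $\bar w$ by Theorem~\ref{thm:FT}, and put
\[
\hat w(e_j)=2^n\bar w(e_j)+2^{j-1},\qquad j=1,\ldots,n.
\]
These weights have two properties.
\begin{enumerate}
\item[(i)] If $w(J)>w(J')$, then $\hat w(J)>\hat w(J')$. Indeed, Theorem~\ref{thm:FT} with $b=\chi^J-\chi^{J'}$ gives $\bar w(J)\geq\bar w(J')+1$, and the terms $2^{j-1}$ sum to less than $2^n$.
\item[(ii)] The number $\hat w(J)$ determines $J$. Its residue modulo $2^n$ is $\sum_{e_j\in J}2^{j-1}$, whose binary digits form $\chi^J$.
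\end{enumerate}
By (ii), there is a unique common independent set $I_k$ of size $k$ with maximum $\hat w$-weight. By (i), it also has maximum $w$-weight among the common independent sets of size $k$.

We have $I_0=\emptyset$. Given $I_k$, construct $(\mathrm{LP})_{I_k}$ for the weights $\hat w$ by Theorem~\ref{thm:cone}, and solve it. If it is unbounded, then $k=\rho$ by Lemma~\ref{lem:step}, and we stop. Otherwise, let $\lambda_k$ be its optimal value. Lemma~\ref{lem:step} gives $\hat w(I_{k+1})=\hat w(I_k)+\lambda_k$, and we read off $I_{k+1}$ by (ii).

The total number of oracle calls is $\sum_{k=0}^{\rho}O(n^2(k+1)^2)=O(n^2\rho^3)$. Each entry of $\hat w$ has $O(n^3)$ bits. Hence each of the $\rho+1$ linear programs has encoding length polynomial in $n$ and is solved in time polynomial in $n$. The only other step involving $w$ is the application of Theorem~\ref{thm:FT}, which is strongly polynomial.
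\end{proof}

\begin{remark}
The algorithm uses only part of the power of the oracle. Every query asks whether $\rmin(J\cup V)>|J|$, where $J$ is a common independent set and $|V|\leq2$. Also, Theorem~\ref{thm:main} does not contradict the NP hardness result in \cite{BBK24}. That result concerns finding an exchange graph consistent with the answers, and the algorithm never constructs one.
\end{remark}

\subsection{Common bases, separation and fractional packing}

Let $\mathcal B$ be the family of common independent sets of size $\rho$. If the matroids have a common base, then $\mathcal B$ is the family of their common bases. A \emph{fractional packing} of $\mathcal B$ assigns nonnegative numbers to its members so that the total on the members containing any one element is at most one.

\begin{corollary}
With the minimum rank oracle, the following problems can be solved in polynomial time:
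\begin{enumerate}
\item[(a)] finding a member of $\I$ of maximum weight, and a member of $\mathcal B$ of minimum weight;
\item[(b)] deciding whether a rational vector belongs to $P$, and finding a separating hyperplane if it does not;
\item[(c)] finding a fractional packing of $\mathcal B$ of maximum total value.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take the heaviest of the sets $I_0,\ldots,I_\rho$ from Theorem~\ref{thm:main}, or take $I_\rho$ for the weights $-w$.

For (b) and (c), we use two results of Gr\"otschel, Lov\'asz and Schrijver \cite[Chapter~6]{GLS88} on rational polyhedra whose defining inequalities have polynomially bounded encoding length. First, linear optimization and separation are polynomially equivalent. Together with (a), this gives (b). Second, a separation algorithm yields in polynomial time an optimal dual solution supported on the inequalities that it returns. Apply this to the program
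\[
\min\{y(N):y\in\R^N_{\geq0},\ y(B)\geq1\ \ \forall B\in\mathcal B\}.
\]
Its constraints can be separated by (a), and its dual is the fractional packing problem. This gives (c).
\end{proof}

\section{Conclusion}

The minimum of the two rank functions suffices to solve weighted matroid intersection in strongly polynomial time. The exchange graphs of a solution may be impossible to recover from this function, but the cone of weights for which the solution is optimal has a compact description that can be recovered.

Two questions are not answered here. Our algorithm calls a linear programming solver, and it would be interesting to replace this by a combinatorial procedure. The inequalities of $Z_0$ with four variables are one obstacle, since they are not order constraints. The other question, studied in \cite{BKYY23}, concerns the weaker oracle that only tells whether a set is independent in both matroids. That oracle does not reveal the conflicts, so our method does not apply to it.

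\end{document}
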